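\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Essential saturation and products]{Essential saturation is not preserved by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex manifold is essentially saturated when every irreducible analytic subset of each of its Cartesian powers lies in a compact component of the Douady space. We construct two essentially saturated threefolds whose product is not essentially saturated, answering a question of Moosa. Both are principal elliptic bundles over the same two-dimensional torus. More generally, we determine exactly which products of principal bundles with a given elliptic fiber over a generic torus are essentially saturated. It follows that essential saturation is neither open nor closed in holomorphic families.
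\end{abstract}

\maketitle

\section{Introduction}

The subvarieties of a complex projective variety are the fibers of countably many families with compact parameter spaces, namely its Chow varieties. For a compact complex manifold $M$, the corresponding parameter space is the Douady space, whose components may fail to be compact. By theorems of Fujiki and Lieberman \cite{F1,Li}, they are compact if $M$ is K\"ahler. Since a product of K\"ahler manifolds is K\"ahler, the same is then true for every power $M^n$.

Compactness for all powers at once has a model theoretic meaning. Regard $M$ as a first-order structure with a predicate for each analytic subset of each $M^n$. This structure has quantifier elimination and finite Morley rank \cite{Z}, but its language is uncountable and names every point. Moosa \cite{M1} calls $M$ \emph{essentially saturated} if countably many of the predicates define all the others, with parameters allowed. In that case $M$ is saturated in a countable language, so it can serve as a universal domain for its own theory. He proved that $M$ is essentially saturated if and only if, for each $n$, every irreducible analytic subset of $M^n$ lies in a compact irreducible component of the Douady space of $M^n$.

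Compact K\"ahler manifolds are therefore essentially saturated, while the standard Hopf surface is not. Moosa, Moraru and Toma \cite{MMT} showed that Inoue surfaces of type $S_M$ are essentially saturated without being of K\"ahler type, and Moosa and Toma \cite{MT} extended this analysis to Oeljeklaus--Toma manifolds without proper infinite analytic subsets. In these examples the powers have almost no analytic subsets. Once it is known that the class is larger than the K\"ahler one, its closure properties are in question. Moosa has asked whether essential saturation is preserved by Cartesian products, and whether it is a bimeromorphic invariant; see \cite{M1,M2} for the background. Powers cause no difficulty, by definition. The issue is whether two different essentially saturated manifolds can always be placed in a common universal domain.

In this article we answer the question on products in the negative. Let $B=V/\Lambda$ be a simple nonalgebraic complex torus with $\End(B)=\Z$, and let $T$ be an elliptic curve. A principal $T$-bundle $X$ over $B$ has a characteristic class, whose $(1,1)$-part is a linear map $h_X\colon V\to H^1(B,\cO)$. Our main result, Theorem~\ref{main}, says that a product $X_1\times\dots\times X_r$ of such bundles is essentially saturated in exactly two cases: when all the $h_{X_i}$ vanish, and when $T$ has no complex multiplication and the $h_{X_i}$ are rational multiples of a single invertible map. Two bundles with invertible, nonproportional $h$ over a two-dimensional $B$ then give the counterexample, which we write down explicitly.

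The proof has two parts. First, we use the Hilbert scheme of the fiber to show that every irreducible analytic subset of a power of $X_1\times\dots\times X_r$ comes from a trivialization of a quotient bundle over a coset in a power of $B$. Second, we describe the cosets over which a given quotient bundle is trivial. They form countably many translates of the image of a complex vector space. If that image is always a subtorus, all analytic subsets move in compact families. If it is not, the cosets in question cannot be accounted for by countably many constructible conditions. For a single bundle of the second kind above, the vector space is cut out by equations with integer coefficients. For two bundles, its equations involve $h_{X_2}^{-1}h_{X_1}$.

Several of our tools are classical. The description of subvarieties of tori is due to Ueno \cite{U}, and the technique of mapping a fibration to a space of cycles in its fibers goes back to Campana and Fujiki \cite{C,F3}. For principal torus bundles we refer to H\"ofer \cite{H}. Lemmas~\ref{translate} and~\ref{seesaw} are the analogs for such bundles of the homomorphism $\phi_L$ and the seesaw principle for line bundles \cite{Mu}.

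Section~\ref{prelim} collects what we need about definability and about complex tori. Section~\ref{bundles} treats torus bundles and their behavior under translation. In Section~\ref{subsets} we parameterize the analytic subsets of a product of elliptic bundles. Section~\ref{final} contains the main theorem and the examples.

\section{Preliminaries and compact families}\label{prelim}

Analytic subsets are closed, and manifolds are connected. For $D\subseteq S\times M$ and $s\in S$, we write $D_s=\{x\in M:(s,x)\in D\}$.

\subsection{Definability in compact complex spaces}

A subset of a compact complex space is \emph{constructible} if it is a finite Boolean combination of analytic subsets. The analytic subsets of a compact space satisfy the descending chain condition. A constructible subset of an irreducible compact space either lies in a proper analytic subset or contains a nonempty Zariski open set.

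\begin{fact}[\cite{Z}]\label{qe}
A subset of a product of compact complex spaces which is defined from constructible sets by a first-order formula is constructible.
\end{fact}

\begin{defn}[\cite{M1}]
A compact complex manifold $M$ is \emph{essentially saturated} if there is a countable collection of analytic subsets of powers of $M$ from which every analytic subset of every $M^n$ is first-order definable with parameters in $M$.
\end{defn}

\begin{defn}
A \emph{compact family} in $M$ is an analytic set $D\subseteq S\times M$, where $S$ is a compact complex space. We call $M$ \emph{countably parameterized} if there are countably many compact families such that each irreducible analytic subset of $M$ is a fiber of one of them.
\end{defn}

By taking finite unions over products of the parameter spaces, we may drop the word ``irreducible'' from this definition.

\begin{fact}[\cite{F1,F2}]\label{kahler}
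The Douady space of a compact K\"ahler manifold has countably many irreducible components, all of them compact. In particular, every complex torus is countably parameterized.
\end{fact}

The next lemma is the elementary part of the criterion in \cite{M1}, and is the only part we use.

\begin{lem}\label{criterion}
Let $M$ be a compact complex manifold.
\begin{enumerate}
\item If every $M^n$ is countably parameterized, then $M$ is essentially saturated.
\item If $M$ is essentially saturated, then for each $n$ there are countably many constructible sets $D\subseteq S\times M^n$, with $S$ compact, such that each analytic subset of $M^n$ is a fiber of one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) follows from Fact~\ref{qe}, since a countable language has countably many formulas.

For (1), let $D\subseteq S\times M^n$ be a compact family. For $l\geq0$, let $D^{[l]}$ be the set of $(y_1,\dots,y_l,x)\in(M^n)^{l+1}$ such that every fiber $D_s$ containing $y_1,\dots,y_l$ contains $x$. This set is constructible by Fact~\ref{qe}. Fix $s_0\in S$. By the descending chain condition in $S$, there are $y_1,\dots,y_l\in D_{s_0}$ such that every fiber containing these points contains $D_{s_0}$. The fiber of $D^{[l]}$ over $(y_1,\dots,y_l)$ is then $D_{s_0}$. It therefore suffices to name the analytic sets occurring in Boolean expressions for the countably many sets $D^{[l]}$.
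\end{proof}

\subsection{Generic complex tori}

We use the same letter for a homomorphism of complex tori and for its linear part.

\begin{defn}
A complex torus $B=V/\Lambda$ is \emph{generic} if it is simple, is not an abelian variety, and satisfies $\End(B)=\Z$. A complex subspace of $V^N$ is \emph{rational} if it is the tangent space of a subtorus of $B^N$.
\end{defn}

The kernel of an integer matrix $V^N\to V^{N'}$ is rational, and so is the image of a rational subspace under such a matrix.

\begin{fact}[{\cite[Theorem 10.9]{U}}]\label{ueno}
If $W$ is an irreducible analytic subset of a complex torus, then there is a subtorus $H$ such that $W+H=W$ and $W/H$ is a projective variety.
\end{fact}

\begin{lem}\label{cosets}
Let $B$ be a generic torus.
\begin{enumerate}
\item Every holomorphic map from $B^k$ to an abelian variety is constant.
\item Every irreducible analytic subset of $B^N$ has the form $b+\varphi(B^k)$, where $b\in B^N$ and $\varphi\colon B^k\to B^N$ is given by an integer matrix.
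\end{enumerate}
\end{lem}

\begin{proof}
As $B$ is simple, each subtorus and each quotient of a power of $B$ is isogenous to a power of $B$. No such nonzero torus is an abelian variety. Hence there is no nonzero homomorphism in either direction between one of these tori and an abelian variety. Holomorphic maps of tori are affine, so (1) follows.

For (2), let $W\subseteq B^N$ be irreducible and take $H$ as in Fact~\ref{ueno}. The map from a projective resolution of $W/H$ to $B^N/H$ factors through its Albanese variety, so it is constant. Thus $W$ is a coset of $H$. Finally, $H$ is the image of some $B^k$, and a homomorphism $B^k\to B^N$ is an integer matrix because $\End(B)=\Z$.
\end{proof}

We will recognize generic tori of dimension two as follows.

\begin{lem}\label{generictest}
Let $B$ be a two-dimensional torus, and let $\sigma\in H^2(B,\C)$ be the class of a nonzero holomorphic $2$-form. Suppose that the six coordinates of $\sigma$ in a basis of $H^2(B,\Q)$ are linearly independent over $\Q$, and span a space of dimension at least four over $\overline{\Q}$. Then $B$ is generic.
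\end{lem}

\begin{proof}
Every nonzero rational class $\eta\in H^2(B,\Q)$ has $\eta\wedge\sigma\neq0$, so it is not of type $(1,1)$. Therefore $B$ contains no curve, and so it is simple and not projective.

Let $f$ be a nonzero endomorphism, hence an isogeny. Then $f^*\sigma=\lambda\sigma$ for a nonzero algebraic number $\lambda$. The $\lambda$-eigenspace of $f^*$ on $H^2(B,\C)$ is defined over $\overline\Q$ and contains $\sigma$, so its dimension is at least four. Every Galois conjugate of $\lambda$ has an eigenspace of the same dimension. Since $\dim H^2(B,\C)=6$, it follows that $\lambda\in\Q$. The eigenspace is then a subspace defined over $\Q$ and containing $\sigma$, so it is everything. Consequently $f^*$ preserves each plane in $H^1(B,\Q)$, and therefore each line. So $f$ is multiplication by an integer.
\end{proof}

\section{Torus bundles and elliptic bundles}\label{bundles}

Let $A=U/\Gamma$ be a complex torus and $M$ a complex manifold. The isomorphism classes of holomorphic principal $A$-bundles on $M$ form the group $H^1(M,\cO(A))$, which we write additively. The sequence of sheaves $0\to\Gamma\to\cO\otimes U\to\cO(A)\to0$ gives an exact sequence
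\begin{equation}\label{les}
H^1(M,\Gamma)\longrightarrow H^1(M,\cO)\otimes U\xrightarrow{\ e\ }H^1(M,\cO(A))\xrightarrow{\ c\ }H^2(M,\Gamma),
\end{equation}
functorial in $M$ and $A$. When $M$ is compact, the kernel of $e$ is countable.

A meromorphic map from a manifold to a torus is holomorphic. In particular, a meromorphic section of a principal $A$-bundle is holomorphic and trivializes the bundle.

Now let $T=\C/\Gamma$ be an elliptic curve, and let $X$ be a principal $T$-bundle on a torus $B=V/\Lambda$. We regard $c(X)\in H^2(B,\Gamma)$ as a translation invariant complex $2$-form. Its $(0,2)$-part vanishes, by the next term of \eqref{les}. We identify $H^1(B,\cO)$ with the space of invariant $(0,1)$-forms.

\begin{defn}
If the $(1,1)$-part of $c(X)$ is $\sum a_{jk}\,dz_j\wedge d\bar z_k$, we define a complex linear map
\[
h_X\colon V\longrightarrow H^1(B,\cO),\qquad h_X(u)=\sum a_{jk}u_j\,d\bar z_k .
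\]
Equivalently, $h_X(u)$ is the $(0,1)$-part of the contraction $\iota_uc(X)$, where $u$ is viewed as a constant real vector field.
\end{defn}

Below, $t_u$ denotes translation by $u$. The sign $\pm$ depends only on the conventions in \eqref{les}, and not on the bundle.

\begin{lem}\label{translate}
For $u\in V$ we have $t_u^*X-X=e(\pm h_X(u))$.
\end{lem}

\begin{proof}
Suppose first that a principal $T$-bundle $P$ has a smooth section $s$. Locally write $s=s_i+f_i$, with $s_i$ a holomorphic section and $f_i$ a smooth complex function. The differences $f_j-f_i$ form a holomorphic cocycle lifting the transition functions of $P$. Hence the forms $\bar\partial f_i$ glue, and $e$ sends their Dolbeault class to $\pm P$. If $\theta$ is a connection form of type $(1,0)$ on $P$, the glued form is the $(0,1)$-part of $s^*\theta$.

By a partition of unity, choose a connection form $\theta$ of type $(1,0)$ on $\pi\colon X\to B$. Then $d\theta=\pi^*F$, where $F$ represents $\pm c(X)$. The time one flow $\Phi$ of the horizontal lift of $u$ is a smooth $T$-equivariant lift of $t_u$. It is thus a smooth section of $P=t_u^*X-X$. Cartan's formula gives
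\[
\Phi^*\theta-\theta=\pi^*\beta,\qquad \beta=\int_0^1t_{\nu u}^*(\iota_uF)\,d\nu .
\]
Here $\beta$ is the pullback, along this section, of the connection induced on $P$. The Dolbeault class of $\beta^{0,1}$ is represented by its average over all translations of $B$. The average of $F$ is $\pm c(X)$, so the average of $\beta^{0,1}$ is $\pm h_X(u)$.
\end{proof}

\begin{lem}\label{seesaw}
Let $B$ be a generic torus, $A=U/\Gamma$ an abelian variety, and $C$ a compact complex manifold. Let $P$ be a principal $A$-bundle on $C\times B^k$ which is trivial on every $\{b\}\times B^k$, and let $S$ be the total space of its restriction to $C\times\{0\}$. Then there is an isomorphism $S\times B^k\to P$ of principal bundles over $C\times B^k$.
\end{lem}

\begin{proof}
Let $\Delta\subseteq C$ be a polydisc. The characteristic class of $P$ vanishes on $\Delta\times B^k$, since it vanishes on a fiber. So the restriction of $P$ is $e(\xi)$ for some
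\[
\xi\in H^1(\Delta\times B^k,\cO)\otimes U=\cO(\Delta)\otimes H^1(B^k,\cO)\otimes U .
\]
As a holomorphic function on $\Delta$, the class $\xi$ takes values in the countable image of $H^1(B^k,\Gamma)$. It is therefore constant, and $P$ is trivial on $\Delta\times B^k$.

By Lemma~\ref{cosets}(1), each point $s\in S$ over $b\in C$ lies on exactly one section of $P$ over $\{b\}\times B^k$. Send $(s,x)$ to the value of that section at $x$. The trivializations just found show that this map is a holomorphic isomorphism.
\end{proof}

\section{Analytic subsets of products of elliptic bundles}\label{subsets}

Our aim is to list the analytic subsets of a torus bundle by means of trivializations. The first step shows that a subset which is not invariant under any subtorus of the structure group forces the bundle to be torsion.

\begin{prop}\label{torsion}
Let $A$ be an abelian variety and $\pi\colon P\to W$ a principal $A$-bundle on a compact complex manifold. Suppose that $Z\subseteq P$ is an irreducible analytic set with $\pi(Z)=W$ which is invariant under no nonzero subtorus of $A$. Then $dP=0$ for some integer $d\geq1$.
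\end{prop}

\begin{proof}
By generic flatness, $Z$ is flat over a nonempty Zariski open set $W^\circ\subseteq W$. Put $P^\circ=\pi^{-1}(W^\circ)$. The complex subspace
\[
\{(p,a)\in P\times A: p+a\in Z\}\cong P\times_WZ
\]
is flat over $P^\circ$. It defines a holomorphic map $\mu$ from $P^\circ$ to a connected component of the Hilbert scheme of $A$, which we embed in some $\mathbb P^m$. By Hironaka's flattening theorem \cite{Hi}, $\mu$ extends meromorphically to $P$. Note that $\mu(p+a)$ is the translate of the subscheme $\mu(p)$ by $-a$.

For each nonzero subtorus $H\subseteq A$, the set $\{z\in Z:z+H\subseteq Z\}$ is a proper analytic subset of $Z$. There are countably many $H$, so some $z\in Z\cap P^\circ$ avoids all these sets. The stabilizer of $\mu(z)$ in $A$ is then finite. Hence $\mu$ restricts to an immersion on the fiber $z+A$.

Choose a linear subspace $L\subseteq\mathbb P^m$ of codimension $\dim A$ which passes through $\mu(z)$ and is transverse there to $\mu(z+A)$. Near $z$, the set $\mu^{-1}(L)$ is a local section of $\pi$. Intersect the closed graph of $\mu$ with $P\times L$, take the irreducible component through $(z,\mu(z))$, and project it to $P$. The result is an irreducible analytic set which maps onto $W$ with finite general fiber, say of cardinality $d$.

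Add up the $d$ points of a general fiber in a local trivialization of $P$. A change of trivialization changes this sum by $d$ times the transition function. The sums thus form a meromorphic section of $dP$, and so $dP=0$.
\end{proof}

For the rest of the section, $B=V/\Lambda$ is a generic torus, $T$ is an elliptic curve, and $Y_1,\dots,Y_N$ are principal $T$-bundles on $B$. Their product is a principal $T^N$-bundle $\pi\colon Y\to B^N$.

\begin{defn}\label{datum}
A \emph{datum} is a pair $(\varphi,\chi)$ consisting of a homomorphism $\varphi=(m_{jl})\colon B^k\to B^N$ and the quotient map $\chi\colon T^N\to A=U/\Gamma_A$ by a closed complex subgroup. Let $q\colon Y\to Y^\chi=Y/\ker\chi$ be the quotient map, so that $Y^\chi$ is a principal $A$-bundle on $B^N$. For $b\in B^N$, put $\varphi_b(x)=b+\varphi(x)$, and let
\[
\Sigma(\varphi,\chi)=\{b\in B^N:\varphi_b^*Y^\chi\text{ is trivial}\}.
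\]
Let $K(\varphi,\chi)\subseteq V^N$ be the kernel of the linear map
\begin{equation}\label{theta}
\Theta\colon V^N\to\big(H^1(B,\cO)\otimes U\big)^k,\qquad
\Theta(u)=\Big(\sum_{j=1}^N m_{jl}\,h_{Y_j}(u_j)\otimes\chi(\varepsilon_j)\Big)_{l=1}^k,
\end{equation}
where $\varepsilon_1,\dots,\varepsilon_N$ is the standard basis of $\C^N$.
\end{defn}

There are countably many data, and in each of them $A$ is an abelian variety.

\begin{lem}\label{sigma}
The set $\Sigma(\varphi,\chi)$ is a union of at most countably many translates of the image of $K(\varphi,\chi)$ in $B^N$.
\end{lem}

\begin{proof}
The target of $\Theta$ is $H^1(B^k,\cO)\otimes U$. Apply Lemma~\ref{translate} to each factor of $Y$, push out by $\chi$, and pull back by $\varphi_b$. Since translations act trivially on $H^1(B^N,\cO)$, this gives
\[
\varphi_{b+u}^*Y^\chi-\varphi_b^*Y^\chi=e(\pm\Theta(u))\qquad(u\in V^N).
\]
If $b\in\Sigma(\varphi,\chi)$, it follows that $b+u\in\Sigma(\varphi,\chi)$ exactly when $\Theta(u)$ lies in the countable group $\ker e$.
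\end{proof}

The next two propositions show that the rationality of the spaces $K(\varphi,\chi)$ governs the families of analytic subsets of $Y$.

\begin{prop}\label{sufficient}
If $K(\varphi,\chi)$ is rational for every datum, then $Y$ is countably parameterized.
\end{prop}

\begin{proof}
We first construct the families. Fix a datum. By Lemma~\ref{sigma}, $\Sigma(\varphi,\chi)$ is a union of countably many cosets $C$ of a subtorus. For each $C$, pull $Y^\chi$ back along the map $C\times B^k\to B^N$ given by $(b,x)\mapsto\varphi_b(x)$. Lemma~\ref{seesaw} applies to this bundle. Together with the action of $A$, it yields a compact manifold $S$ mapping onto $C$ and a holomorphic map
\[
\psi\colon S\times(B^k\times A)\longrightarrow Y^\chi
\]
with the following property: if $s\in S$ lies over $b$, then $\psi(s,\cdot)$ maps $B^k\times A$ onto the part of $Y^\chi$ lying over $\varphi_b(B^k)$.

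By Fact~\ref{kahler}, there are countably many compact families $E\subseteq R\times(B^k\times A)$ whose fibers include all analytic subsets of the torus $B^k\times A$. For each of them, set
\[
D=\{(s,\rho,y)\in S\times R\times Y: q(y)=\psi(s,w)\text{ for some }w\in E_\rho\}.
\]
This set is analytic by the proper mapping theorem. Letting $\varphi$, $\chi$, $C$ and $E$ vary, we obtain countably many compact families in $Y$.

Now let $Z\subseteq Y$ be irreducible. By Lemma~\ref{cosets}(2), $\pi(Z)=\varphi_b(B^k)$ for some $\varphi$ and $b$. Let $H$ be the identity component of the stabilizer of $Z$ in $T^N$, and let $\chi\colon T^N\to A=T^N/H$. Then $Z=q^{-1}(q(Z))$, and $q(Z)$ is invariant under no nonzero subtorus of $A$. By Proposition~\ref{torsion}, the restriction of $Y^\chi$ to $\pi(Z)$ is killed by some $d\geq1$, and hence so is $\varphi_b^*Y^\chi$.

The exact sequence $0\to A[d]\to\cO(A)\to\cO(A)\to0$ shows that $\varphi_b^*Y^\chi$ comes from an element of $H^1(B^k,A[d])=\Hom(\Lambda^k,A[d])$. It therefore becomes trivial after pullback by multiplication by $d$ on $B^k$. Replacing $\varphi$ by $d\varphi$, which has the same image, we may assume that $b\in\Sigma(\varphi,\chi)$.

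Choose $C$ containing $b$, and $s\in S$ over $b$. The preimage of $q(Z)$ under $\psi(s,\cdot)$ is an analytic subset of $B^k\times A$, so it is some $E_\rho$. Its image under $\psi(s,\cdot)$ is all of $q(Z)$. Therefore $Z=D_{(s,\rho)}$.
\end{proof}

\begin{prop}\label{necessary}
Suppose that every analytic subset of $Y$ is a fiber of one of countably many constructible sets $D\subseteq S\times Y$ with $S$ compact. If $(\varphi,\chi)$ is a datum with $\varphi$ injective and $0\in\Sigma(\varphi,\chi)$, then $K(\varphi,\chi)$ is rational.
\end{prop}

\begin{proof}
Write $\Sigma$ and $K$ for $\Sigma(\varphi,\chi)$ and $K(\varphi,\chi)$. For each $D$, let $\Sigma_D$ be the set of $b\in B^N$ such that, for some $s$, the set $q(D_s)$ projects bijectively onto $\varphi_b(B^k)$. It is constructible by Fact~\ref{qe}.

We claim that $\Sigma=\bigcup_D\Sigma_D$. If $b\in\Sigma$, then $Y^\chi$ has a section over $\varphi_b(B^k)$, because $\varphi$ is injective. The preimage of this section in $Y$ is analytic, so it is some $D_s$, and $b\in\Sigma_D$. Conversely, suppose that the constructible set $q(D_s)$ projects bijectively onto $\varphi_b(B^k)$. Then some component of its closure projects bimeromorphically. This component is a meromorphic section, so $b\in\Sigma$.

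Let $K'$ be the image of $K$ in $B^N$, and let $G$ be its Zariski closure, a subtorus. By Lemma~\ref{sigma}, $K'$ is covered by the countably many constructible sets $\Sigma_D\cap G$. A proper analytic subset of $G$ has nowhere dense preimage in $K$. By the Baire category theorem, one of the sets $\Sigma_D\cap G$ lies in no proper analytic subset of $G$, and so it contains a nonempty Zariski open subset of $G$.

On the other hand, $\Sigma\cap G$ is a countable union of translates of $K'$. If $\dim K<\dim G$, it has measure zero in $G$, a contradiction. Hence $K$ is the tangent space of $G$.
\end{proof}

\section{On the essential saturation of products}\label{final}

We now decide when the spaces $K(\varphi,\chi)$ are all rational.

\begin{thm}\label{main}
Let $B$ be a generic torus, $T$ an elliptic curve, and $X_1,\dots,X_r$ principal $T$-bundles on $B$. Put $h_i=h_{X_i}$. The product $M=X_1\times\dots\times X_r$ is essentially saturated if and only if one of the following holds.
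\begin{enumerate}
\item All the $h_i$ are zero.
\item $\End(T)=\Z$, and there is an invertible linear map $h\colon V\to H^1(B,\cO)$ such that $h_i\in\Q h$ for every $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) or (2) holds. Each power of $M$ is a product $Y=Y_1\times\dots\times Y_N$ whose factors are among the $X_i$. By Lemma~\ref{criterion}(1) and Proposition~\ref{sufficient}, it is enough to show that $K(\varphi,\chi)$ is rational for every datum. In case (1), it is all of $V^N$.

In case (2), write $h_{Y_j}=\rho_jh$ with $\rho_j\in\Q$. Since $\End(T)=\Z$, the tangent space of any subtorus of $T^N$ is a subspace of $\C^N$ defined over $\Q$. Hence the map $\chi\colon\C^N\to U$ has a rational matrix $(n_{ij})$ in a suitable basis of $U$. As $h$ is injective, \eqref{theta} gives
\[
K(\varphi,\chi)=\Big\{u\in V^N:\sum_{j=1}^Nn_{ij}m_{jl}\rho_j\,u_j=0\text{ for all }i,l\Big\}.
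\]
After clearing denominators, this is the kernel of an integer matrix, so it is rational.

Conversely, suppose that $M$ is essentially saturated. Fix indices $i$ and $j$, possibly equal, and $\kappa\in\End(T)\subseteq\C$. Let $Y=X_i\times X_i\times X_j\times X_j$. It is the image of $M^4$ under a projection. By Lemma~\ref{criterion}(2) and Fact~\ref{qe}, it satisfies the hypothesis of Proposition~\ref{necessary}. Let $\varphi\colon B\to B^4$ be the diagonal, and define $\chi\colon T^4\to T$ by
\[
\chi(t_1,t_2,t_3,t_4)=\kappa(t_1-t_2)-(t_3-t_4).
\]
Then $\varphi^*Y^\chi=\kappa_*(X_i-X_i)-(X_j-X_j)=0$, so $0\in\Sigma(\varphi,\chi)$ and $K(\varphi,\chi)$ is rational. Its image under $u\mapsto(u_1-u_2,u_3-u_4)$ is therefore rational as well. This image is
\begin{equation}\label{graph}
\{(v,w)\in V^2:\kappa h_i(v)=h_j(w)\}.
\end{equation}

Taking $\kappa=0$, we see that $\ker h_j$ is rational. As $B$ is simple, each $h_j$ is zero or invertible. Suppose that (1) fails, and choose $j$ with $h_j$ invertible. Then \eqref{graph} is the graph of $\kappa h_j^{-1}h_i$. The corresponding subtorus of $B^2$ projects isogenously onto the first factor, so
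\[
\kappa h_j^{-1}h_i\in\End(B)\otimes\Q=\Q .
\]
With $i=j$ this gives $\End(T)=\Z$. With $\kappa=1$ it gives $h_i\in\Q h_j$ for every $i$. Thus (2) holds.
\end{proof}

It remains to exhibit bundles to which the theorem applies.

\begin{exam}\label{explicit}
Let $\Omega\subseteq\C^4$ be the open set of $(\alpha,\beta,\gamma,\delta)$ such that
\[
\im\alpha\,\im\delta\neq\im\beta\,\im\gamma
\qquad\text{and}\qquad
\im\tau>0,\quad\text{where }\tau=\alpha\delta-\beta\gamma .
\]
For a point of $\Omega$, let $T=\C/(\Z+\tau\Z)$, and let $B$ be the quotient of $\C^2$ by the lattice with basis
\[
\lambda_1=(1,0),\quad\lambda_2=(0,1),\quad\lambda_3=(\alpha,\gamma),\quad\lambda_4=(\beta,\delta).
\]
Write $e_1,\dots,e_4$ for the dual basis of $H^1(B,\Z)$, and $e_{ij}=e_i\wedge e_j$. Then
\begin{equation}\label{period}
\sigma=dz_1\wedge dz_2=e_{12}+\gamma e_{13}+\delta e_{14}-\alpha e_{23}-\beta e_{24}+\tau e_{34}.
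\end{equation}

Suppose that $g_1,\dots,g_4$ are linear forms on $\C^2$ such that all the numbers $c_{ij}=g_j(\lambda_i)-g_i(\lambda_j)$ lie in $\Z+\tau\Z$. Then the four maps
\[
(z,t)\longmapsto(z+\lambda_i,\ t+g_i(z))
\]
commute on $\C^2\times T$. The quotient by the group they generate is a principal $T$-bundle on $B$, with characteristic class $\pm\sum_{i<j}c_{ij}e_{ij}$. We make two choices, the second only when $\alpha=\tau\delta$:
\begin{align*}
X_1:&\quad(g_1,g_2,g_3,g_4)=(0,\ z_1,\ \alpha z_2,\ \beta z_2),& c_1&=e_{12}-\tau e_{34},\\
X_2:&\quad(g_1,g_2,g_3,g_4)=(0,\ 0,\ \tau z_2,\ z_1),& c_2&=e_{14}+\tau e_{23}.
\end{align*}
For $X_1$, the only nonzero $c_{ij}$ with $i<j$ are $c_{12}=1$ and $c_{34}=\beta\gamma-\alpha\delta=-\tau$. For $X_2$, we have $c_{14}=1$, $c_{23}=\tau$ and $c_{34}=\alpha-\tau\delta=0$, and the others vanish.

In terms of the generator $e_{12}\wedge e_{34}$ of $H^4(B,\Z)$,
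\[
c_1\wedge c_1=-2\tau,\qquad c_2\wedge c_2=2\tau,\qquad c_1\wedge c_2=0 .
\]
Since $c_1$ and $c_2$ have no $(0,2)$-part, these products depend only on their $(1,1)$-parts. The square of $\sum a_{jk}\,dz_j\wedge d\bar z_k$ is a nonzero multiple of $\det(a_{jk})$, so $h_{X_1}$ and $h_{X_2}$ are invertible. The matrix of the products $c_i\wedge c_j$ is nonsingular, so $h_{X_1}$ and $h_{X_2}$ are linearly independent over $\C$.
\end{exam}

\begin{cor}\label{counterexample}
There are essentially saturated compact complex threefolds $X_1$ and $X_2$ such that $X_1\times X_2$ is not essentially saturated.
\end{cor}

\begin{proof}
Choose $\tau,\beta,\delta$ algebraically independent over $\Q$ and close to $i$, $1+i$ and $0$, respectively. Put
\[
\alpha=\tau\delta,\qquad\gamma=\tau(\delta^2-1)/\beta .
\]
Then $\alpha\delta-\beta\gamma=\tau$. Moreover $\im\alpha\,\im\delta-\im\beta\,\im\gamma$ is close to $1/2$, so we have a point of $\Omega$. The coordinates in \eqref{period} are, up to sign,
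\[
1,\quad\tau(\delta^2-1)/\beta,\quad\delta,\quad\tau\delta,\quad\beta,\quad\tau,
\]
and these are linearly independent over $\overline\Q$. By Lemma~\ref{generictest}, $B$ is generic. Since $\tau$ is transcendental, $\End(T)=\Z$.

Take $X_1$ and $X_2$ from Example~\ref{explicit}. Each of them alone satisfies condition (2) of Theorem~\ref{main}. The pair satisfies neither (1) nor (2).
\end{proof}

By Moosa's theorem \cite{M1}, this has a purely geometric formulation. Every irreducible analytic subset of every $X_1^n$, and of every $X_2^n$, lies in a compact component of the Douady space, but the same is false for some power of $X_1\times X_2$.

\begin{cor}
There is a holomorphic family of compact complex threefolds in which the essentially saturated members are dense, and so are the members which are not essentially saturated.
\end{cor}

\begin{proof}
The formulas for $X_1$ in Example~\ref{explicit} define a holomorphic family over $\Omega$, and $h_{X_1}$ is invertible at every point.

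If $\alpha,\beta,\gamma,\delta$ are algebraically independent, then $B$ is generic by Lemma~\ref{generictest}, and $\tau$ is transcendental. So $X_1$ is essentially saturated.

Suppose instead that $\tau$ is imaginary quadratic and $\alpha,\beta,\delta$ are algebraically independent. Then $\gamma=(\alpha\delta-\tau)/\beta$. The coordinates in \eqref{period} are independent over $\Q$ and span a space of dimension five over $\overline\Q$, so $B$ is again generic. Now $\End(T)\neq\Z$, so $X_1$ is not essentially saturated.

Both kinds of points are dense in $\Omega$, because $(\alpha,\beta,\delta,\tau)$ is a system of coordinates where $\beta\neq0$.
\end{proof}

\begin{rem}
The condition on $\End(T)$ and the condition of proportionality arise in the same way from \eqref{graph}. Complex multiplication by $\kappa$ produces, from a single bundle $X$, a second bundle $\kappa_*X$ whose invariant $\kappa h_X$ is not a rational multiple of $h_X$.
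\end{rem}

\begin{rem}
We do not settle whether essential saturation is a bimeromorphic invariant. Our examples depend on elliptic bundles of infinite order. A principal torus bundle which is projective over its base has a multisection and is therefore torsion, so the same mechanism is not available for the fibers of a blow-up.
\end{rem}

\end{document}
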